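# Uncountable sets and $C^1$ arcs: a short proof of the Hart–Kunen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Kunen proved from PFA that every uncountable subset of $\mathbb R^n$ meets some $C^1$ arc in an uncountable set. We give a short proof of this theorem in its stronger covering form. Their forcing construction is replaced by a least-index argument and one bound in $\omega^\omega$. We also show that either of the two Open Coloring Axioms, without Martin's Axiom, gives an arc with uncountable intersection.

## 1. Introduction

A *$C^1$ arc* is the image of a compact interval under an injective $C^1$ map whose derivative never vanishes. We fix $n\ge2$, since the case $n=1$ is trivial.

**Theorem 1** (Hart–Kunen [4, Theorems 1.2 and 4.2]). *Assume PFA. Every subset of $\mathbb R^n$ of size $\aleph_1$ is covered by countably many $C^1$ arcs. Hence every uncountable subset of $\mathbb R^n$ meets some $C^1$ arc in an uncountable set.*

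### Previous work

Hart and Kunen derive the theorem from $\mathrm{MA}(\aleph_1)$ together with the following consequence of PFA, due to Abraham, Rubin and Shelah [1].

> **$\mathrm{OCA_{ARS}}$.** Let $E$ be a separable metric space of size $\aleph_1$, and let the set of pairs of distinct points of $E$ be covered by finitely many symmetric open sets $W_i$. Then $E$ is a countable union of sets each of which has all its pairs in a single $W_i$.

They also show that analytic sets need no extra axiom, that $\mathrm{MA}(\aleph_1)$ alone is insufficient, and that the theorem fails for $C^2$ arcs. Their proof of Theorem 1 is the only one I know of. Later work such as [5] quotes the result.

That proof has four parts:

1. A reduction to graphs of functions, using a coloring axiom [4, Lemmas 3.3 and 4.1].
2. A forcing with finite labelled trees of open sets and finite side conditions. It produces a Cantor set on which countably many given partitions become clopen [4, Lemma 3.6].
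3. An extension of the slope function to the diagonal of that Cantor set, using $\mathrm{OCA_{ARS}}$ [4, Lemma 3.7].
4. Estimates for Hermite splines [4, Lemmas 2.1 and 2.3].

The covering form also uses a product of countably many copies of the forcing.

### What is new

Section 2 contains the whole proof of Theorem 1. Besides $\mathrm{OCA_{ARS}}$, which is also quoted in [4], it uses only this textbook consequence of $\mathrm{MA}(\aleph_1)$, and hence of PFA:

> **$\mathfrak b>\aleph_1$.** Any $\aleph_1$ sequences of natural numbers are eventually dominated by a single sequence.

The new step is Lemma 2. It does the work of parts 1–3 with no forcing poset, tree or clopen partition, and it gives the covering form directly. It is modelled on the proof of Egorov's theorem.

The other step, Lemma 3, is in substance the one-dimensional $C^1$ extension theorem of Whitney [10]; see [2] for a survey. We prove it in full. Filling gaps is the classical method, but subtracting a primitive first makes the spline estimates unnecessary.

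Section 3 is not needed for Theorem 1. It shows that $\mathrm{OCA_{ARS}}$ alone gives the covering form, and that Todorčević's Open Coloring Axiom alone gives the intersection form. It also recovers the ZFC theorem for analytic sets.

## 2. The proof

Let $\mathbb P$ be the compact space of lines through the origin of $\mathbb R^n$, with the angle $d$ as its metric. For $p\ne q$, let $\ell(p,q)\in\mathbb P$ be the direction of the chord $pq$. The map $\ell$ is continuous and symmetric.

- A set is **$\varepsilon$-straight** if the directions of any two of its chords are at distance at most $\varepsilon$.
- A set is **tame** if for every $\varepsilon>0$ there is $\delta>0$ such that all its subsets of diameter less than $\delta$ are $\varepsilon$-straight.

Both properties pass to subsets. By continuity of $\ell$, they also pass to closures, with the same constants.

**Lemma 2.** *Assume $\mathrm{OCA_{ARS}}$ and $\mathfrak b>\aleph_1$. Every $E\subseteq\mathbb R^n$ of size $\aleph_1$ is a countable union of tame sets.*

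*Proof.* For each $k\ge1$, cover $\mathbb P$ by finitely many open sets of diameter at most $1/k$, and apply $\mathrm{OCA_{ARS}}$ to their preimages under $\ell$. Taking closures, we obtain closed $1/k$-straight sets $F_{k,0},F_{k,1},\dots$ covering $E$.

For $p\in E$, let $j_k(p)$ be the least $j$ with $p\in F_{k,j}$. The finitely many closed sets $F_{k,j}$ with $j<j_k(p)$ miss a ball around $p$. So there is a positive integer $m_p(k)$ such that, for $q\in E$,
$$|p-q|<1/m_p(k)\quad\Longrightarrow\quad j_k(q)\ge j_k(p).\tag{1}$$

Let $m$ eventually dominate every $m_p$. Then $E$ is the union of the sets
$$T_c=\{p\in E:\ m_p(k)\le m(k)+c\text{ for all }k\},\qquad c=1,2,\dots$$
If $p,q\in T_c$ and $|p-q|<1/(m(k)+c)$, then (1) applies in both directions, so $j_k(p)=j_k(q)$. Thus every subset of $T_c$ of diameter less than $1/(m(k)+c)$ lies in a single $F_{k,j}$, and is $1/k$-straight. Hence $T_c$ is tame. ∎

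**Lemma 3** (ZFC). *Every tame set $T\subseteq\mathbb R^n$ is covered by countably many $C^1$ arcs.*

*Proof.* Cutting $T$ into countably many small pieces and taking closures, we may assume that $T$ is compact and $\pi/4$-straight. By the Cantor–Bendixson theorem, we may assume that it is nonempty and perfect, since the countably many discarded points can be covered by segments.

Rotate so that some chord of $T$ is parallel to the first axis. Then $T$ is the graph of a $1$-Lipschitz map $f:D\to\mathbb R^{n-1}$, where $D\subseteq\mathbb R$ is compact and perfect. It suffices to extend $f$ to a $C^1$ map on $I=[\min D,\max D]$, because the graph of such a map is a $C^1$ arc.

*Subtracting a primitive.* Write $s_f(x,y)=(f(y)-f(x))/(y-x)$. For lines within $\pi/4$ of the first axis, slope is a uniformly continuous function of direction. So tameness gives, for each $\varepsilon>0$, a $\delta>0$ such that
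$$|s_f(x,y)-s_f(x,z)|\le\varepsilon$$
whenever $x\in D$ and $y,z\in D\setminus\{x\}$ are within $\delta$ of $x$. By Cauchy's criterion, $h(x)=\lim_{z\to x}s_f(x,z)$ exists, and $|s_f(x,y)-h(x)|\le\varepsilon$ for such $x,y$. By symmetry $|h(x)-h(y)|\le2\varepsilon$, so $h$ is continuous.

Extend $h$ continuously to $I$, let $H$ be a primitive of $h$, and put $g=f-H$ on $D$. Since $h$ is uniformly continuous, $s_H(x,y)-h(x)\to0$ uniformly as $|x-y|\to0$. Therefore
$$s_g(x,y)\to0\quad\text{uniformly as }|x-y|\to0\qquad(x,y\in D).\tag{2}$$
It remains to extend $g$ to a $C^1$ map on $I$.

*Filling the gaps.* Put $u=0$ on $D$. On each gap $(a,b)$, that is, each component of $I\setminus D$, put
$$u(t)=6\,s_g(a,b)\,\frac{(t-a)(b-t)}{(b-a)^2},\qquad\text{so that}\quad\int_a^b u=g(b)-g(a).$$
By (2), only finitely many of these bumps exceed any given positive height, so $u$ is continuous on $I$. Extend $g$ to each gap by $g(y)=g(a)+\int_a^y u$. Then $g'=u$ on the gaps.

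Now fix $x\in D$. For $y\in I$, let $z$ be the point of $D$ between $x$ and $y$, inclusive, that is nearest to $y$. Then
$$g(y)-g(x)=\bigl(g(z)-g(x)\bigr)+\int_z^y u=o(|y-x|)\qquad(y\to x),$$
by (2) and because $u$ is continuous with $u(x)=0$. Hence $g'(x)=0=u(x)$. So $g'=u$ on all of $I$, and $g+H$ is the required extension of $f$. ∎

**Proof of Theorem 1.** The covering statement follows from Lemmas 2 and 3. Given an uncountable set, cover a subset of size $\aleph_1$ by countably many $C^1$ arcs. One of these arcs contains uncountably many of its points. ∎

## 3. Complements: weaker hypotheses

### 3.1. The exact hypothesis for the covering form

**Theorem 4** (ZFC). *The following are equivalent.*

*(a) Every subset of $\mathbb R^n$ of size $\aleph_1$ is covered by countably many $C^1$ arcs.*

*(b) For each $\varepsilon>0$, every subset of $\mathbb R^n$ of size $\aleph_1$ is covered by countably many $\varepsilon$-straight sets.*

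*In particular, $\mathrm{OCA_{ARS}}$ alone implies (a).*

That $\mathrm{OCA_{ARS}}$ implies $\mathfrak b>\aleph_1$ is known from work of Moore; see [8, §2]. Here we derive the inequality directly from (b).

*Proof.* A $C^1$ arc is a finite union of $\varepsilon$-straight subarcs, so (a) implies (b). The proof of Lemma 2 uses $\mathrm{OCA_{ARS}}$ only to obtain (b). So it remains to show that (b) implies $\mathfrak b>\aleph_1$.

Identify $\omega^\omega$ homeomorphically with the irrationals in $(0,1)$, and let $X$ be a subset of size $\aleph_1$. By (b), cover $X\times X$ by countably many compact $\pi/4$-straight sets $K_j\subseteq[0,1]^2$. No $K_j$ has both a horizontal and a vertical chord.

The sets $K_j$ with no vertical chord contain, in total, only countably many points with rational first coordinate. Choose $y\in X$ that is not the second coordinate of any of these points. Then each section $\{x:(x,y)\in K_j\}$ either is a compact set of irrationals or has at most one point.

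These sections cover $X$, so $X$ lies in a countable union of compact subsets of $\omega^\omega$. Each such compact set is pointwise bounded. A sequence that eventually dominates the countably many bounds eventually dominates every member of $X$. ∎

### 3.2. Todorčević's axiom and analytic sets

Todorčević's axiom is another consequence of PFA [9].

> **$\mathrm{OCA_T}$.** If a graph on a separable metric space $Y$ has an open edge relation, then either it has an uncountable clique or $Y$ is a countable union of independent sets.

For analytic $Y$ this dichotomy is a theorem of ZFC [3]. Notaro [7] showed that even $\mathrm{OCA_T}+\mathrm{MA}(\aleph_1)$ does not imply $\mathrm{OCA_{ARS}}$. So the first case of the next theorem is not covered by the hypotheses used in [4].

Attaching auxiliary data to the vertices of an open graph is a standard device, used for example in Moore's proof that $\mathrm{OCA_T}$ implies $\mathrm{OCA}_\infty$ [6]. Here we attach a proposed tangent and a modulus of continuity.

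**Theorem 5.** *Let $E\subseteq\mathbb R^n$ be uncountable. If $\mathrm{OCA_T}$ holds, or if $E$ is analytic, then $E$ meets some $C^1$ arc in an uncountable set.*

*Proof.* Intersecting with a ball, assume $\operatorname{diam}E\le1$. By Lemma 3, it suffices to find an uncountable tame subset of $E$.

Let $M$ be the separable Banach space of continuous $\mu:[0,1]\to\mathbb R$ with $\mu(0)=0$, under the supremum norm. Put $Y=E\times\mathbb P\times M$, which is analytic if $E$ is. Join $(p,v,\mu)$ and $(q,w,\nu)$ when $t=|p-q|>0$ and
$$\|\mu-\nu\|<t,\qquad d(\ell(p,q),v)<|\mu(t)|,\qquad d(\ell(p,q),w)<|\nu(t)|.$$
This graph is open.

Suppose that $Y$ is covered by independent sets $Y_j$, $j\in\omega$. Since the graph is open, we may take them closed. Fix countable bases of open balls for $M$ and $\mathbb P$. For basic balls $B\subseteq M$ and $V\subseteq\mathbb P$, say that $p$ *accepts* $(j,B,V)$ if $\operatorname{diam}V$ is less than the radius of $B$ and
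$$\{p\}\times\{v\}\times B\subseteq Y_j\quad\text{for some }v\in V.$$

For every $p$ and $v$, the Baire category theorem in $M$ shows that $p$ accepts a triple with $v\in V$. By compactness, each $p$ accepts a finite list of triples whose sets $V$ cover $\mathbb P$. There are only countably many such lists, so two points $p\ne q$ share one.

Take $(j,B,V)$ on their common list with $\ell(p,q)\in V$, and let $v,w\in V$ witness its acceptance by $p,q$. Put $t=|p-q|$. As $\mu$ ranges over $B$, the value $\mu(t)$ ranges over an interval whose length is twice the radius of $B$. So some $\mu\in B$ has $|\mu(t)|>\operatorname{diam}V$. Then $(p,v,\mu)$ and $(q,w,\mu)$ are adjacent members of $Y_j$, a contradiction.

Hence there is an uncountable clique. Its members have distinct first coordinates, so we can write it as $\{(p,v_p,\mu_p):p\in T\}$. The map $p\mapsto\mu_p$ is $1$-Lipschitz on the totally bounded set $T$. Its range is therefore totally bounded, and so equicontinuous.

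Given $\varepsilon>0$, choose $\delta>0$ such that $|\mu_p(t)|\le\varepsilon$ for all $p\in T$ and $t<\delta$. In a subset of $T$ of diameter less than $\delta$, each direction $\ell(p,q)$ is within $\varepsilon$ of both $v_p$ and $v_q$. So the lines $v_p$ for $p$ in that subset are pairwise within $2\varepsilon$, and the subset is $4\varepsilon$-straight. Thus $T$ is tame. ∎

When $E$ is analytic, its intersection with the arc is an uncountable analytic set, so it contains a Cantor set. This recovers [4, Theorem 1.3].
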